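\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ac}{\circlearrowright}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\So}{\mathrm{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[On the variational principle for actions and foliations]{On the variational principle for group actions on the circle and for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational principle for the entropy of Ghys, Langevin and Walczak, in terms of stationary and harmonic measures. It holds for minimal group actions on the circle, minimal codimension-one foliations, and all minimal sets of transversely conformal foliations. For non-minimal circle actions it can fail even in class $C^\infty$, and we find what replaces it in class $C^1$. We also obtain a sharp lower bound for the entropy of a foliated circle bundle in terms of its Euler number.
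\end{abstract}

\maketitle

\section{Introduction}

Consider a group $G$ of homeomorphisms of a compact metric space $(X,d)$, together with a finite symmetric generating set $\Gamma$. Write $\|g\|$ for the word length and $B_\Gamma(n)=\{g:\|g\|\le n\}$. Points $x,y$ are {\em $(n,\eps)$-separated} when $d(gx,gy)\ge\eps$ for some $g\in B_\Gamma(n)$. For $Z\subset X$, let $s(Z,n,\eps)$ be the largest number of pairwise $(n,\eps)$-separated points of $Z$, and put
$$h_\Gamma(Z,\eps)=\limsup_{n\to\infty}\frac{\log s(Z,n,\eps)}{n},\qquad
h_\Gamma(G\ac X)=\lim_{\eps\to0}h_\Gamma(X,\eps).$$

This entropy is due to Ghys, Langevin and Walczak \cite{GLW}, as is its counterpart for foliations, the {\em geometric entropy}. They showed that zero entropy forces an invariant measure, and that for $C^2$ foliations of codimension one, positive entropy amounts to the presence of a resilient leaf. Jorquera \cite{Jor} proved that the entropy of a $C^2$ circle action is carried by the non-wandering set. For a single map, this last fact follows at once from the variational principle. For groups and foliations that tool has been missing, and the following problem goes back to \cite{GLW}.

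\vspace{0.35cm}

\noindent{\bf Question.} Is there an entropy for stationary (or harmonic) measures that is related to the entropy of the action (or of the foliation) by a variational principle?

\vspace{0.35cm}

Hurder \cite{Hur1} obtained a variational principle for a different invariant, the relative entropy of the leafwise geodesic flow. Dinh, Nguy\^en and Sibony \cite{DNS} raised the same question for their hyperbolic entropy. The closest work that we know is by Bi\'s, Carvalho and Varandas \cite{BCV}. It concerns the Carath\'eodory--Pesin entropy, a lower bound for the geometric entropy. For foliations with a global transversal, they express it through the local entropies of arbitrary measures on that transversal. They pass to harmonic measures under the assumption that every transverse probability measure is induced by a harmonic one. For smooth circle actions, He, Jiao and Xu \cite{HJX} have related results on dimensions, based on approximation by ping-pong systems.

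We answer the Question for minimal sets in codimension one and, more generally, in the conformal case. Let $\mu$ be a finitely supported probability measure on $G$, and let $\nu$ be a {\em $\mu$-stationary} probability measure on $X$, that is, $\nu=\sum\mu(g)g_*\nu$. The Furstenberg entropy \cite{Fur} and the mean length of a step are
$$h_\mu(\nu)=\sum_g\mu(g)\int\log\frac{dg_*\nu}{d\nu}\,dg_*\nu,\qquad L(\mu)=\sum_g\mu(g)\|g\|.$$
We use the conventions $0/0=0$ and $\sup\emptyset=0$.

\vspace{0.35cm}

\noindent{\bf Theorem A.} {\em Let $\Lambda$ be a minimal set of a finitely generated group $G\subset\mathrm{Homeo}_+(\So)$. Suppose that $\Lambda=\So$ or that $G\subset\mathrm{Diff}^1_+(\So)$. Then
$$h_\Gamma(G\ac\Lambda)=\sup_{\mu,\nu}\frac{h_\mu(\nu)}{L(\mu)}
=\min_m\,\max_{g\in\Gamma}\,\log\Big\|\frac{dg_*m}{dm}\Big\|_\infty,$$
where $\nu$ runs over the $\mu$-stationary and $m$ over the quasi-invariant probability measures on $\Lambda$. The supremum does not change if the support of $\mu$ is required to contain $\Gamma$.}

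\vspace{0.35cm}

Now let $\F$ be a foliation of a closed manifold $M$, with a Riemannian metric on its leaves. Changes of charts, metrics, test functions and vector fields are smooth along the leaves, with leafwise derivatives continuous on $M$. Vector fields are tangent to $\F$, and $\nabla$, $\dv$, $\Delta$ are the leafwise operators. We call $\F$ {\em transversely conformal} if its holonomy is $C^1$ and conformal for a continuous Riemannian metric on the transversals. This includes all transversely $C^1$ foliations of codimension one, and all transversely holomorphic foliations of complex codimension one.

We call a probability measure $m$ on $M$ {\em regular} if in flow boxes it has the form $e^u\,d\mathrm{vol}\,d\sigma$, where $\sigma$ is a measure on the transversal and $u$ is uniformly Lipschitz on plaques. The measurable field $\nabla u$ does not depend on the box. Given a vector field $V$, we call $m$ {\em $V$-harmonic} if $\int(\Delta f+Vf)\,dm=0$ for all $f$. Such measures are regular, and for $V=0$ they are Garnett's harmonic measures \cite{Gar,Can}. The drift $V$ plays the role of $\mu$. Put
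$$h_V(m)=\int\langle\nabla u,\nabla u-V\rangle\,dm,\qquad L_V(m)=\int|\nabla u-V|\,dm.$$
The first number is the foliated version of Furstenberg's entropy: it is the mean rate at which holonomy along the diffusion contracts $\sigma$ (compare \cite{Kai} for $V=0$). The second is the mean speed of the stationary current of the diffusion.

\vspace{0.35cm}

\noindent{\bf Theorem B.} {\em Let $\Lambda\subset M$ be a nonempty closed saturated set with finite geometric entropy $h=h(\F,\Lambda)$.

\noindent{\rm(i)} In any codimension, every $V$-harmonic measure on $\Lambda$ satisfies
$$|h_V(m)|\le h\,L_V(m).$$
In particular, $\int|\nabla u|^2dm\le h^2$ for every harmonic measure on $\Lambda$.

\noindent{\rm(ii)} Suppose that $\Lambda$ is minimal. If $\F$ is transversely conformal, or if $\F$ has codimension one and $\Lambda=M$, then
$$h=\sup_{V,m}\frac{h_V(m)}{L_V(m)}=\min_{m\ \mathrm{regular}}\|\nabla u\|_\infty,$$
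where all measures are supported in $\Lambda$, and those in the supremum are $V$-harmonic. Moreover, $h$ is the supremum of the numbers $c\ge0$ for which some vector field satisfies $\dv V>c|V|$ everywhere on $\Lambda$.}

\vspace{0.35cm}

In (ii), finiteness of $h$ is automatic. Some hypothesis on the transverse structure is needed there: the suspension of Herman's minimal diffeomorphism \cite{Her} has positive entropy and a transverse invariant measure.

Minimality cannot be dropped either, and for smooth circle actions we can say exactly what happens without it. A {\em horseshoe} of type $(N,n)$ consists of $N$ elements of $B_\Gamma(n)$ that send a closed arc to $N$ disjoint subarcs of itself. The {\em Bowen ball} $B(x,n,\eps)$ is the set of points that are not $(n,\eps)$-separated from $x$. The {\em Carath\'eodory--Pesin entropy} $h^{CP}_\Gamma$ is the infimum of the $s>0$ such that, for each $\eps$, the circle has countable covers by balls $B(x_j,n_j,\eps)$ with $\sum e^{-sn_j}$ arbitrarily small.

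\vspace{0.35cm}

\noindent{\bf Theorem C.} {\em For every finitely generated group $G\subset\mathrm{Diff}^1_+(\So)$,
\begin{gather}
\sup_{\mu,\nu}\frac{h_\mu(\nu)}{L(\mu)}=\sup_{\mathrm{horseshoes}}\frac{\log N}{n}=h^{CP}_\Gamma,\label{C1}\\
h_\Gamma(G\ac\So)=\inf_{\varphi\in\mathrm{Homeo}_+(\So)}\,\max_{g\in\Gamma}\,\log\mathrm{Lip}(\varphi g\varphi^{-1}).\label{C2}
\end{gather}
There exist $G\subset\mathrm{Diff}^\infty_+(\So)$ and $\Gamma$ for which $h^{CP}_\Gamma<h_\Gamma(G\ac\So)$.}

\vspace{0.35cm}

For $C^1$ actions, formula (\ref{C2}) identifies the best constant in the Lipschitz conjugacy theorem of Deroin, Kleptsyn and Navas \cite[Th\'eor\`eme D]{DKN}; compare \cite[Question 24]{Nav}.

Finally, Theorem B yields a sharp topological lower bound for the entropy.

\vspace{0.35cm}

\noindent{\bf Theorem D.} {\em Let $\Sigma$ be a closed oriented Riemannian surface with volume entropy $v$, and let $\rho:\pi_1(\Sigma)\to\mathrm{Homeo}_+(\So)$ have Euler number $e(\rho)$. The geometric entropy $h$ of the suspension foliation satisfies
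$$2\pi|e(\rho)|\le h^2\area(\Sigma)\le v^2\area(\Sigma).$$
If $e(\rho)\ne0$, the first inequality is an equality if and only if $\Sigma$ has constant curvature and $|e(\rho)|=|\chi(\Sigma)|$.}

\vspace{0.35cm}

The two outer terms give the Milnor--Wood inequality when $\Sigma$ is hyperbolic, and Katok's inequality \cite{Kat} when $\rho$ is Fuchsian. The new point is that the geometric entropy lies between them.

\section{Some background on pseudogroups and foliations}
\label{background}

To treat actions and foliations together, we use the following data.

\noindent -- A locally compact metric space $\hat T$ and a relatively compact open subset $T$.

\noindent -- A finite symmetric family $\Gamma$ of homeomorphisms $g:D_g\to D_{g^{-1}}$ between open subsets of $T$. Each $g$ extends to a homeomorphism $\hat g$ between neighborhoods in $\hat T$ of $\overline{D_g}$ and $\overline{D_{g^{-1}}}$, and the extension of $g^{-1}$ is $\hat g^{-1}$.

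\noindent -- An invariant, relatively closed set $X\subset T$.

A word $w$ in $\Gamma$ has a length $|w|$, a domain $D_w$, and an extension $\hat w$ obtained by composing the maps $\hat g$. The empty word is the identity. Two points are $(n,\eps)$-separated if a word of length at most $n$ is defined at both and takes them at least $\eps$ apart. This defines $h_\Gamma(Z,\eps)$ and the entropy $h_\Gamma(X)$ as before. For a group action, $\hat T=T$ and $\hat g=g$.

A {\em nice covering} $\U=\{U_i\}$ of $(M,\F)$ is a finite covering by flow boxes, each relatively compact in a larger box, such that the closures of two intersecting boxes lie in a common box and each plaque of one meets at most one plaque of the other. Let $T$ be the disjoint union of the spaces of plaques, $\Gamma$ the family of transition maps, and $X$ the set of plaques contained in $\Lambda$. Let $\diam\U$ be the supremum of the intrinsic diameters of the plaques. We obtain $\hat T$ and the extensions by enlarging the boxes, and this increases $\diam\U$ as little as we wish. The geometric entropy is
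\begin{equation}\label{geom}
h(\F,\Lambda)=\sup_\U\frac{h_\Gamma(X)}{\diam\U}.
\end{equation}
For smooth $\F$ and $\Lambda=M$ this is \cite[Th\'eor\`eme 3.4]{GLW}. In general we take it as the definition.

Let $m$ be regular. In $U_i$, take for $\sigma$ the projection of $m|_{U_i}$. The corresponding function $u_i$ is bounded, because it is Lipschitz on each plaque and $e^{u_i}$ has integral one there. The measure $\sigma$ on $T$ is finite and quasi-invariant. Define its Jacobians by $\sigma(wA)=\int_AJ_w\,d\sigma$. The transition from $U_i$ to $U_j$ has Jacobian $e^{u_i-u_j}$, evaluated at any common point of the two plaques. Hence, for almost every $x\in D_w$ and every path $\gamma$ running through the chain of plaques determined by $x$ and $w$,
\begin{equation}\label{jac}
\Big|\log J_w(x)-\int_\gamma du\Big|\le2\max_i\|u_i\|_\infty.
\end{equation}
The same holds for the enlarged boxes. Note also that the support of $m$ is saturated, and that a partition of unity gives
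\begin{equation}\label{parts}
\int\dv V\,dm=-\int\langle\nabla u,V\rangle\,dm.
\end{equation}

We use two facts from \cite{Gar,Can}. For every $V$, each nonempty closed saturated set carries a $V$-harmonic measure. Such a measure is locally $e^u\,d\mathrm{vol}\,d\sigma$, where on almost every plaque $u$ is smooth and
\begin{equation}\label{current}
\dv\big(e^u(\nabla u-V)\big)=0.
\end{equation}
By Harnack's inequality and interior estimates, $\nabla u$ is bounded, so the measure is regular.

Below, $H(\cdot)$ and $H(\cdot\mid\cdot)$ denote Shannon entropy and conditional entropy. Constants $C$ never depend on $n$.

\section{Some preparatory lemmas}

The first lemma bounds measure-theoretic entropy from above. It is in the spirit of Guivarc'h's inequality between entropy, drift and growth \cite{Gui}, with separated sets taking the place of balls in the group.

\begin{lem}\label{upper}
Suppose that $h_\Gamma(X)<\infty$. Let $(x,w)$ be a random pair, with $x\in X$ and $w$ in a finite set $\mathcal W$ of words. Assume that almost surely $x$ lies in a compact set $K_w\subset D_w$, and that $wx$ has the same law as $x$. Then
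$$\big|H(w\mid wx)-H(w\mid x)\big|\le a\,\E|w|$$
for $a=h_\Gamma(X)$. More generally, this holds for any $a\ge0$ such that, for all small $\eps$, the set $X$ is a countable union of Borel sets $Z$ with $h_\Gamma(Z,\eps)\le a$.
\end{lem}

\begin{proof}
Passing to the pair $(wx,w^{-1})$ exchanges the two entropies, so we may drop the absolute value. Let $\nu$ be the law of $x$, and let $p_v(x)$ be the conditional probability that $w=v$. These define a stationary Markov chain $(x_k,w_k)_{k\ge0}$ with $x_{k+1}=w_kx_k$. Put $\mathbf w=(w_0,\dots,w_{n-1})$.

Knowing $x_n,w_{k+1},\dots,w_{n-1}$ is the same as knowing $x_{k+1},w_{k+1},\dots,w_{n-1}$. Given $x_{k+1}$, these later words are independent of $w_k$. The chain rule therefore gives
\begin{equation}\label{back}
H(\mathbf w)\ge H(\mathbf w\mid x_n)=nH(w\mid wx).
\end{equation}

Fix $\eta>0$. Mix $(p_v)$ with a little of the uniform distribution, and approximate in $L^1(\nu)$. This gives uniformly continuous functions $\tilde p_v$ on $T$, bounded away from zero, with
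$$\sum_v\tilde p_v=1,\qquad\E\big[-\log\tilde p_w(x)\big]\le H(w\mid x)+\eta.$$
Take $\eps$ so small that the $\eps$-neighborhood of each $K_v$ in $T$ lies in $D_v$, and each $\log\tilde p_v$ varies by at most $\eta$ between points less than $\eps$ apart. A finite union of the sets in the statement gives a set $Z$ with $\nu(Z)\ge1-\eta$ and $h_\Gamma(Z,\eps)\le a$.

For each $r$, fix maximal $(r,\eps)$-separated subsets of $Z$ and of $X\setminus Z$. Let $R=\sum_{k<n}|w_k|$, so that $R\le bn$ with $b=\max_{\mathcal W}|v|$. Consider the chosen $(R,\eps)$-separated subset of whichever of $Z$ and $X\setminus Z$ contains $x_0$. Let $y$ be its first point that is not $(R,\eps)$-separated from $x_0$. Conditioning on $R$ and on the event $x_0\in Z$, we get
\begin{equation}\label{cell}
H(y)\le\log(2bn+2)+(a+\eta)n\,\E|w|+\eta\big(h_\Gamma(X)+1\big)bn+C.
\end{equation}

By induction on $k\le n$, the point $y_k=w_{k-1}\cdots w_0y$ is defined and $d(x_k,y_k)<\eps$. Indeed, this inequality puts $y_k$ in $D_{w_k}$, and the word $w_k\cdots w_0$ has length at most $R$. Now put
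$$Q_y(v_0,\dots,v_{n-1})=\prod_{k<n}\tilde p_{v_k}(v_{k-1}\cdots v_0y),$$
with value zero if some factor is undefined. For each $y$, this function has total mass at most one on $\mathcal W^n$. By Gibbs' inequality,
$$H(\mathbf w\mid y)\le\E\big[-\log Q_y(\mathbf w)\big]\le n\big(H(w\mid x)+2\eta\big).$$
Insert this, (\ref{back}) and (\ref{cell}) in $H(\mathbf w)\le H(y)+H(\mathbf w\mid y)$. Divide by $n$, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

The difference of entropies in the lemma is an average of log-Jacobians. Suppose that $\nu=\psi\sigma$, where $\psi$ is bounded and $\sigma$ is finite and quasi-invariant. Let $q_v$ be the conditional probability that $w=v$ given $wx$. Then $v_*(p_v\nu)=q_v\nu$, which means that $p_v\psi=J_v\cdot(q_v\psi)\circ v$. The function $\log\psi$ is $\nu$-integrable, and $x$ and $wx$ have the same law. Taking logarithms and expectations thus gives
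\begin{equation}\label{rokhlin}
H(w\mid wx)-H(w\mid x)=\E\log J_w(x).
\end{equation}

For the opposite inequalities we need one of the following hypotheses.

\vspace{0.15cm}

\noindent(H1) $X=T$, and either $T=\hat T$ is the circle, or $\hat T$ is a finite disjoint union of intervals, each meeting $T$ in an interval.

\noindent(H2) $\hat T$ is a $q$-manifold with a continuous Riemannian metric and the associated distance, and the maps $\hat g$ are conformal $C^1$ diffeomorphisms.

\vspace{0.15cm}

\noindent Under (H2), write $|w'|$ for the conformal factor, and let
$$\Phi_n(x)=\max\big\{|w'(x)|:\ |w|\le n,\ x\in D_w\big\}\ge1.$$
The choice of words in the next proof is the usual device of hyperbolic times; see \cite{Hur2} for its use in $C^1$ foliation dynamics.

\begin{lem}\label{conformal}
Assume {\rm(H2)}, fix $\eta>0$, and let $\eps$ be small enough. Every $(n,\eps)$-separated set $S\subset T$ has a subset $S'$ with
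$$\#S\le Cn\,e^{2q\eta n}\,\#S'$$
and with the following property. For each $x\in S'$ there is a word $w_x$ of length at most $n$, defined at $x$, such that $\hat w_x^{-1}$ is defined on the ball $B(w_xx,\eps)$, and the sets $P_x=\hat w_x^{-1}B(w_xx,\eps)$ are pairwise disjoint.
\end{lem}

\begin{proof}
Take $\eps$ so small that, for $g\in\Gamma$ and $x\in D_g$, the map $\hat g$ is defined on $B(x,\eps)$ and $\log|\hat g'|$ varies there by at most $\eta$. Write $w_j$ for the word formed by the first $j$ letters applied in $w$.

Let $r_x=\eps e^{-\eta n}/\Phi_n(x)$, and let $w$ be defined at $x$ with $|w|\le n$. By induction on $j$, the map $\hat w_j$ is defined on $B(x,r_x)$, has derivative at most $e^{\eta j}|w_j'(x)|$ there, and sends this ball into $B(w_jx,\eps)$. So if $x\in S$, no other point of $S$ lies in $B(x,r_x)$.

Choose $w=w_x$ maximizing $e^{-\eta|w|}|w'(x)|$ among these words, and let $k=|w|$. By descending induction on $j$, the inverse of the last $k-j$ extended letters is defined on $B(wx,\eps)$ and has derivative at most
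$$e^{\eta(k-j)}\,|w_j'(x)|\,/\,|w'(x)|\le1,$$
so that its image lies in $B(w_jx,\eps)$. Taking $j=0$ and using maximality again, we see that $P_x$ lies in the ball of center $x$ and radius $\min\{\eps,e^{2\eta n}r_x\}$.

The integer part of $\log\Phi_n(x)$ takes at most $Cn$ values. Keep the points of $S$ where it takes its most frequent value. Their radii $r_x$ agree up to a factor $e$. By comparing volumes, each remaining $P_x$ meets at most $Ce^{2q\eta n}$ others. A maximal disjoint subfamily gives $S'$.
\end{proof}

\begin{lem}\label{packing}
Assume {\rm(H1)} or {\rm(H2)}, and let $0<a<h_\Gamma(X)$. There is an open ball $J\subset\hat T$ centered in $X$ with the following property. For infinitely many $n$, there are at least $e^{an}$ words $v$ of length at most $n$ such that the maps $\hat v$ are defined on $\bar J$ and the sets $\hat v(\bar J)$ are pairwise disjoint.
\end{lem}

\begin{proof}
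Fix $a'$ with $a<a'<h_\Gamma(X)$. We claim that, for some small $\eps$ and infinitely many $n$, there are at least $e^{a'n}$ disjoint sets of the form $\hat vB(z,\eps/2)$, with $z\in X$ and $|v|\le n$. Under (H2) this follows from Lemma \ref{conformal} with $\eta$ small.

Under (H1), consider the intervals $[x,y]$ between consecutive points of an $(n,\eps)$-separated set. All but a bounded number are shorter than $\eps$. To such an interval apply, letter by letter, a word separating $x$ and $y$. While the image is shorter than $\eps$, the next extended letter is defined on it. At some step the image has length at least $\eps$. Its endpoints are in $T$, so its interior contains a ball $B(z,\eps/2)$ with $z\in T$. The preimage of this ball lies in $]x,y[$, which proves the claim.

Cover $X$ by finitely many balls of radius $\eps/8$ centered in $X$. One of them, $J$, contains a fixed proportion of the centers $z$ for infinitely many $n$. For these centers, $\bar J\subset B(z,\eps/2)$.
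\end{proof}

\begin{coro}\label{mass}
Assume {\rm(H1)} or {\rm(H2)}. Let $\sigma$ be a finite measure on $\hat T$ whose support contains $X$, and let $s\ge0$. Suppose that $\sigma(\hat wA)\ge C^{-1}e^{-s|w|}\sigma(A)$ whenever $\hat w$ is defined on the Borel set $A$. Then $h_\Gamma(X)\le s$.
\end{coro}

\begin{proof}
With $a$ and $J$ as in Lemma \ref{packing}, we have $e^{(a-s)n}\sigma(J)\le C\sigma(\hat T)$ for infinitely many $n$. Since $\sigma(J)>0$, this gives $a\le s$.
\end{proof}

\section{The proof in the case of minimal sets on the circle}

\noindent{\em Proof of Theorem A.} Write $h=h_\Gamma(G\ac\Lambda)$. It is finite, because $s(\So,n,\eps)\le\#B_\Gamma(n)/\eps$ on a circle of length one \cite[\S2]{Jor}. We prove four inequalities. The first two hold for any action of finite entropy on a compact metric space.

\vspace{0.2cm}

\noindent{\em The supremum is at most $h$.} Let $x$ and $g$ be independent, with laws $\nu$ and $\mu$. Then $h_\mu(\nu)$ is the mutual information of $g$ and $gx$, that is,
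$$h_\mu(\nu)=H(g)-H(g\mid gx)=H(g\mid x)-H(g\mid gx).$$
Represent each $g$ by a shortest word and apply Lemma \ref{upper}.

\vspace{0.2cm}

\noindent{\em The minimum is at most $h$.} We combine the construction of invariant measures in \cite{GLW} with a Patterson-type series. Let $S_n\subset\Lambda$ be an $(n,\eps)$-separated set of largest cardinality, and let $m_n$ be its counting measure. Take $g\in\Gamma$ and a set $A\subset\Lambda$ with open $\eps$-neighborhood $A^\eps$. The disjoint union
$$(gS_n\cap A)\cup(S_{n+1}\setminus A^\eps)$$
is $(n+1,\eps)$-separated, so $g_*m_n(A)\le m_{n+1}(A^\eps)$. Let $m^\eps$ be the normalization of the finite measure $\sum_ne^{-(h+\eps)n}m_n$. Then
$$g_*m^\eps(A)\le e^{h+\eps}m^\eps(A^\eps).$$
Apply this to the superlevel sets of a nonnegative continuous function. It follows that any weak limit $m$ of $m^\eps$, as $\eps\to0$, satisfies $g_*m\le e^hm$ for all $g\in\Gamma$.

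\vspace{0.2cm}

\noindent{\em The minimum is at least $h$.} If $g_*m\le e^sm$ for all $g\in\Gamma$, then the support of $m$ is invariant, and hence equals $\Lambda$. Corollary \ref{mass} gives $h\le s$.

\vspace{0.2cm}

\noindent{\em The supremum is at least $h$.} We may suppose that $h>0$. By the previous step, $\Lambda$ carries no invariant probability measure. Collapsing its gaps, if there are any, thus gives a minimal circle action that is not conjugate to an action by rotations. By the theorem of Margulis and Ghys (\cite{Mar}, \cite[\S5.2]{Ghys}), this action is a finite cover of an action on a circle $\bar{\mathrm S}$ in which every proper closed arc can be sent into every open arc. Let $\pi:\Lambda\to\bar{\mathrm S}$ be the resulting equivariant map. Its fibers have at most $k$ points, for some $k$.

Fix $0<a<h$. Lemma \ref{packing} gives an arc $J$ and, for infinitely many $n$, elements $g_1,\dots,g_N\in B_\Gamma(n)$ with $N\ge e^{an}$ and disjoint images $g_iJ$. The set $\pi(J\cap\Lambda)$ contains an open arc $J'$, and no point lies in more than $k$ of the arcs $g_iJ'$. Choose $l$ disjoint open arcs $I_j\subset\bar{\mathrm S}$, and elements $f_j\in G$ with $f_j(\bar{\mathrm S}\setminus I_j)\subset J'$. These do not depend on $n$.

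Pick $i\le N$ and $j\le l$ uniformly and independently. With probability $1-1/l$ let $g=g_if_j$, and otherwise let $g$ be a uniform element of $\Gamma$. Let $\mu$ be the law of $g$. Let $\nu$ be any $\mu$-stationary measure on $\Lambda$, and let $x$ have law $\nu$, independently of these choices.

The point $\pi(x)$ lies in at most one $I_j$. Hence $\pi(gx)\in g_iJ'$ with probability at least $1-2/l$. On this event, $gx$ determines $i$ up to $k$ choices. Therefore
$$H(i\mid gx)\le\log2+\log k+\tfrac2l\log N.$$
Given $g$, the variables $i$ and $gx$ are independent. By the data processing inequality,
$$h_\mu(\nu)\ge H(i)-H(i\mid gx)\ge\big(1-\tfrac2l\big)an-\log2k.$$
On the other hand, $L(\mu)\le n+\max_j\|f_j\|$. Let $n\to\infty$, then $l\to\infty$, and then $a\to h$. $\hfill\square$

\section{The proof in the case of foliations}

We first transfer Lemma \ref{upper} and Corollary \ref{mass} to the foliated setting.

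\begin{prop}\label{flow}
Suppose that $h(\F,\Lambda)<\infty$, and let $m$ be a regular measure on $\Lambda$. Let $W$ be a bounded Borel vector field, smooth on almost every leaf, whose flow $\phi_t$ preserves $m$. Then
$$\Big|\int\langle\nabla u,W\rangle\,dm\Big|\le h(\F,\Lambda)\int|W|\,dm.$$
\end{prop}

\begin{proof}
Fix $\eta>0$ and a small $r>0$. Each leafwise geodesic segment of length at most $r$ lies in a flow box $U'$ that is relatively compact in a flow box $U$ whose plaques have diameter at most $(1+\eta)r$. To see this, take the product of a thin neighborhood of the segment with a small transversal. The space of such segments is compact, so finitely many pairs $U_i'\subset U_i$ suffice for all of them. If $r$ and the transversals are small, the $U_i$ form a nice covering. By (\ref{geom}),
$$h_\Gamma(X)\le(1+\eta)\,r\,h(\F,\Lambda).$$

For $z\in\Lambda$, let $i(z)$ be the first index with $z\in U_i'$, and let $\pi(z)\in X$ be the plaque of $U_{i(z)}$ through $z$. Fix $t>0$, and let $\ell(z)$ be the length of the trajectory from $z$ to $\phi_tz$. Cut it into at most $\ell(z)/r+1$ arcs of length at most $r$, and replace each by the short geodesic with the same endpoints. Since $r$ is small, this does not change the integral of $du$.

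List $U_{i(z)}$, then for each geodesic the first $U_i$ such that $U_i'$ contains it, and finally $U_{i(\phi_tz)}$. This chain of boxes gives a word $w(z)$ with
$$w(z)\,\pi(z)=\pi(\phi_tz),\qquad|w(z)|\le\ell(z)/r+2.$$
Only finitely many words occur. Each transition takes place in a compact set $\overline{U_i'}\cap\overline{U_j'}$, so $\pi(z)$ lies in a compact subset of $D_{w(z)}$ that depends only on the word.

If $z$ has law $m$, the pair $(\pi(z),w(z))$ therefore satisfies the hypotheses of Lemma \ref{upper}. Moreover $\pi_*m\le\sigma$. By that lemma, (\ref{rokhlin}) and (\ref{jac}),
$$t\,\Big|\int\langle\nabla u,W\rangle\,dm\Big|\le h_\Gamma(X)\Big(\frac tr\int|W|\,dm+2\Big)+2\max_i\|u_i\|_\infty.$$
Divide by $t$, let $t\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{prop}\label{lower}
Suppose that $\F$ is transversely conformal, or that it has codimension one and $\Lambda=M$. Every regular measure with support $\Lambda$ satisfies $h(\F,\Lambda)\le\|\nabla u\|_\infty$.
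\end{prop}

\begin{proof}
Take any nice covering $\U$ and any $\delta>\diam\U$. Enlarge the boxes so that their plaques have diameter less than $\delta$. The chain of enlarged plaques corresponding to a word $w$ is crossed by a path of length at most $(|w|+1)\delta$. By (\ref{jac}), Corollary \ref{mass} applies with $s=\delta\|\nabla u\|_\infty$. Let $\delta\to\diam\U$ and use (\ref{geom}).
\end{proof}

The two propositions are linked by a duality argument. For $c=0$ it is Sullivan's criterion for the existence of a transverse invariant measure \cite{Sul}.

\begin{lem}\label{dual}
Let $c\ge0$. If no vector field satisfies $\dv V>c|V|$ everywhere on $\Lambda$, then $\Lambda$ carries a regular measure with $\|\nabla u\|_\infty\le c$.
\end{lem}

\begin{proof}
Consider the continuous functions on $\Lambda$ that are bounded above by $\dv V-c|V|$ for some $V$. They form a convex cone, which by assumption misses the open cone of positive functions. The Hahn--Banach theorem gives a probability measure $m$ on $\Lambda$ such that
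$$\int\dv V\,dm\le c\int|V|\,dm\qquad\text{for all }V.$$
Disintegrate $m$ in a flow box. Apply the inequality to products of a nonnegative function of the transverse coordinate and a field in the plaque coordinates, both compactly supported, with the field taken from a countable $C^1$-dense family. We find that almost every conditional measure $m_P$ satisfies the same inequality for all compactly supported fields on its plaque $P$.

Thus the distributional gradient of $m_P$ is a vector measure dominated by $c\,m_P$. A distribution whose gradient is a measure is a locally integrable function. Hence $m_P=\psi\,d\mathrm{vol}$, with $\psi\in W^{1,1}_{\mathrm{loc}}$ and $|\nabla\psi|\le c\psi$. For each $\delta>0$, the function $\log(\psi+\delta)$ is then $c$-Lipschitz on $P$. Letting $\delta\to0$, we see that $\psi$ is positive and that $u=\log\psi$ is $c$-Lipschitz.
\end{proof}

\noindent{\em Proof of Theorem B.} If $m$ is $V$-harmonic, then by (\ref{current}) the flow of the bounded field $W=\nabla u-V$ preserves $m$. So Proposition \ref{flow} gives the first assertion of (i). The second follows by taking $V=0$ and using the Cauchy--Schwarz inequality.

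For (ii), let $c_0$ be the supremum of the $c\ge0$ such that $\dv V>c|V|$ on $\Lambda$ for some $V$. Given such $c$ and $V$, let $\delta>0$ be the minimum of $\dv V-c|V|$ on $\Lambda$. For $\lambda>0$, let $m$ be a $\lambda V$-harmonic measure on $\Lambda$. By (\ref{parts}),
\begin{align*}
h_{\lambda V}(m)-cL_{\lambda V}(m)
&\ge\int\big(|\nabla u|^2-c|\nabla u|\big)\,dm+\lambda\int\big(\dv V-c|V|\big)\,dm\\
&\ge-\frac{c^2}4+\lambda\delta.
\end{align*}
This is positive for large $\lambda$. Together with (i) and the inequality $h_0(m)\ge0$, we obtain
$$c_0\le\sup_{V,m}\frac{h_V(m)}{L_V(m)}\le h.$$
By compactness, the condition $\dv V>c|V|$ is open in $c$, so no field satisfies it for $c=c_0$. Lemma \ref{dual} then gives a regular measure on $\Lambda$ with $\|\nabla u\|_\infty\le c_0$. By minimality, every regular measure on $\Lambda$ has support $\Lambda$, and so satisfies $h\le\|\nabla u\|_\infty$ by Proposition \ref{lower}. Hence all four quantities are equal, and the minimum is attained. $\hfill\square$

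\section{The proof in the non-minimal case}

We prove the three assertions of Theorem C in turn.

\vspace{0.25cm}

\noindent{\em Proof of {\rm(\ref{C1})}.} Let $b$ be the supremum over horseshoes. Consider a horseshoe $g_1,\dots,g_N\in B_\Gamma(n)$ on an arc $I$, with $N\ge2$. Let $\mu$ be uniform on the $g_i$, and let $\nu$ be a $\mu$-stationary measure on $I$. The measures $g_{i*}\nu$ have disjoint supports, so $h_\mu(\nu)=\log N$, while $L(\mu)\le n$.

Each arc $g_{i_1}\cdots g_{i_k}I$ has measure $N^{-k}$. If $2\eps$ is less than the distances between the $g_iI$, a ball $B(x,kn,\eps)$ meets at most one of these arcs. Hence $\nu(B(x,r,\eps))\le N^{1-r/n}$ for all $r$, and so $h_\Gamma^{CP}\ge(\log N)/n$. Thus both outer terms of (\ref{C1}) are at least $b$.

For the converse, we claim that for $\eta>0$ and all small $\eps$, the circle is a countable union of Borel sets $Z$ with $h_\Gamma(Z,\eps)\le b+2\eta$. Granting this, Lemma \ref{upper} gives $h_\mu(\nu)\le(b+2\eta)L(\mu)$. Also $h^{CP}_\Gamma\le b+2\eta$, because each $Z$ is covered by $s(Z,n,\eps)$ Bowen balls of any order $n$, and $n$ may be chosen separately for each $Z$. So it suffices to prove the claim.

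Take $\eps$ as in Lemma \ref{conformal}, and cover the circle by open arcs $J_1,\dots,J_k$ of length $\eps/2$. Let $A(x)$ be the set of indices $i$ such that the orbit of $x$ meets $J_i$. Consider the pairs $(A,I)$, where $A$ is a set of indices, $I$ is a closed arc with rational endpoints, and for each $i\in A$ some $f_i\in G$ sends $I$ into $J_i$. The countably many Borel sets
$$Z=\{x\in I:A(x)=A\}$$
cover the circle.

Let $S\subset Z$ be $(n,\eps)$-separated, and take $S'$, $w_x$ and $P_x$ from Lemma \ref{conformal}. The arcs $P_x$ are disjoint and meet $I$, so all but at most two lie in $I$. For each $x\in S'$, the point $w_xx$ belongs to some $J_i$ with $i\in A$, and then $\bar J_i\subset B(w_xx,\eps)$. For fixed $i$, the corresponding elements $f_iw_x^{-1}$ with $P_x\subset I$ form a horseshoe on $\bar J_i$. Their lengths are at most $n+C$. Therefore $\#S'\le2+ke^{b(n+C)}$, and $h_\Gamma(Z,\eps)\le b+2\eta$ as claimed. $\hfill\square$

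\vspace{0.35cm}

\noindent{\em Proof of {\rm(\ref{C2})}.} Write $h=h_\Gamma(G\ac\So)$. The inequality $\le$ follows from Corollary \ref{mass}, applied to the pullback of Lebesgue measure by $\varphi$.

Conversely, fix $s>h$ and $0<\eta<(s-h)/2$. Take $\eps$ such that, for $g\in\Gamma$, the function $\log g'$ varies by at most $\eta$ between points less than $\eps$ apart. By the chain rule, $|\log g'(y)-\log g'(x)|\le\eta n$ for $y\in B(x,n,\eps)$ and $g\in B_\Gamma(n)$. Choosing $g$ with $g'(x)=\Phi_n(x)$, we get $\Phi_n\le e^{2\eta n}g'$ on this ball. So the integral of $\Phi_n$ over the ball is at most $e^{2\eta n}$, and
$$\int_{\So}\Phi_n\le e^{2\eta n}s(\So,n,\eps).$$
It follows that the function
$$\psi=\sup_{g\in G}e^{-s\|g\|}g'\le\sum_ne^{-sn}\Phi_n$$
is integrable. It satisfies $\psi\ge1$ and $(\psi\circ g)\,g'\le e^s\psi$ for $g\in\Gamma$. If $\varphi$ is the normalized primitive of $\psi$, each $\varphi g\varphi^{-1}$ with $g\in\Gamma$ is therefore $e^s$-Lipschitz. $\hfill\square$

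\vspace{0.35cm}

\noindent{\em The example.} The idea is to create separated points while drifting towards a fixed point, in such a way that the trip back creates almost none.

Identify $\So$ with $\mathbb R\cup\{\infty\}$, and fix an integer $N>2^{10}$. Put $I_k=[k,k+1]$, $J=[\frac13,\frac23]$ and $t(x)=x+1$. Let $\xi^\tau$ be the flow of a smooth vector field supported in $]0,1[$ and equal to $\frac13\partial_x$ on $J$. Let $f$ be a smooth diffeomorphism supported in $]0,1[$ such that $f(\frac13+y)=\frac13+N^{-3}y$ for $0\le y\le\frac13$. Define
$$a=t^k\,\xi^{N^{-k-1}}\,t^{-k}\quad\text{on }I_k\text{ for }k\ge0,\qquad a=\mathrm{id}\quad\text{elsewhere}.$$
The function $a(x)-x$ and all its derivatives decay exponentially, so $a$ is a $C^\infty$ diffeomorphism of the circle. Let $G$ be generated by
$$\Gamma=\{f^{\pm1}\}\cup\{(ta^i)^{\pm1}:0\le i<N\}.$$

The element $ta^{i_{3j-1}}\cdots ta^{i_0}f^j$ belongs to $B_\Gamma(4j)$ and acts on $J$ by
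$$\tfrac13+y\ \longmapsto\ 3j+\tfrac13+N^{-3j}y+\tfrac13\sum_{k<3j}i_kN^{-k-1}.$$
The $N^{3j}$ images of $J$ have disjoint interiors. The images of its midpoint are thus $(4j,\eps)$-separated for a fixed $\eps$, and
$$h_\Gamma(G\ac\So)\ge\tfrac34\log N.$$

Next we count the restrictions to $I_0$ of the words of length $n$ that preserve $I_0$. Each letter raises the index $k$ of the current interval, lowers it, or is one of $f^{\pm1}$. This gives at most $4^n$ patterns. Fix one, and identify all the $I_k$ by translation. The letters $f^{\pm1}$ act only at level $0$, and steps between levels $k$ and $k+1$ act trivially when $k<0$.

For $k\ge0$, pair each step $ta^i$ from $k$ to $k+1$ with the next step $(ta^{i'})^{-1}$ from $k+1$ to $k$. An excursion above level $0$ acts as $\xi^\tau$, where $\tau$ is the sum of $(i-i')N^{-k-1}$ over its pairs. The word contains at most $n/2$ pairs, and each difference $i-i'$ takes fewer than $2N$ values. So there are at most $4^n(2N)^{n/2}=(32N)^{n/2}$ restrictions.

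Fix $k$ and $\eps$. Only finitely many $I_l$ have length at least $\eps$ in the circle. Two consecutive points of an $(n,\eps)$-separated subset of $I_k$ are separated by some $g\in B_\Gamma(n)$ that sends $I_k$ to one of these intervals. The element $t^{-l}gt^k$ preserves $I_0$ and has length at most $n+C$. A given restriction $g|_{I_k}$ separates at most $1/\eps$ consecutive pairs. Hence $h_\Gamma(I_k,\eps)\le\frac12\log(32N)$. The $I_k$ and the point $\infty$ cover the circle, so, as in the proof of (\ref{C1}),
$$h^{CP}_\Gamma\le\tfrac12\log(32N)<\tfrac34\log N.$$
This completes the proof of Theorem C. $\hfill\square$

\section{The proof of the bound by the Euler number}

We combine Theorem B with the connection that Thurston associated to a harmonic measure, following ideas of Frankel. Its curvature estimate is worked out for hyperbolic metrics in \cite{AMN}, and a similar estimate appears in \cite{BCG}. We recall the argument for an arbitrary metric.

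\vspace{0.25cm}

\noindent{\em Proof of Theorem D.} Fix a point $o$ of the universal cover $\tilde\Sigma$. For $s>v$, the measures
$$\sum_{\gamma\in\pi_1(\Sigma)}e^{-s\,d(z,\gamma o)}\rho(\gamma)_*\mathrm{Leb},\qquad z\in\tilde\Sigma,$$
are finite and depend equivariantly on $z$. Integrating against area and normalizing, we get a regular measure of full support on the suspension, with $|\nabla u|\le s$. Proposition \ref{lower} gives $h\le v$.

Suppose now that $e(\rho)\ne0$, and let $m$ be a harmonic measure. Its lift to $\tilde\Sigma\times\So$ has the form $\area(\Sigma)^{-1}\,dz\,m_z$. Here the measures $m_z=e^{u(z,\cdot)}\sigma$ depend equivariantly on $z$, and $e^u$ is harmonic in $z$. The total mass of $m_z$ is a harmonic function on $\Sigma$, so it equals one.

The measures $m_z$ have no atoms. Otherwise, by compactness of $\Sigma$, the function $m_z(\{\theta\})$ would attain a positive maximum over all $(z,\theta)$. By the maximum principle it would be constant in $z$ for each maximizing $\theta$. These points $\theta$ would form a finite invariant set, forcing $e(\rho)=0$.

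Put $F(z,\theta)=m_z([0,\theta])\in\mathbb R/\mathbb Z$. Equivariance gives
$$F(\gamma z,\rho(\gamma)\theta)=F(z,\theta)+c_\gamma(z),$$
with $c_\gamma$ smooth. The cocycle $c$ defines a principal circle bundle over $\Sigma$. Its Euler number is $e(\rho)$, since $F$ is continuous and has degree one on the fibers. The smooth $1$-form
$$\alpha_z=\int d_zF(z,\theta)\,dm_z(\theta)$$
satisfies $\gamma^*\alpha=\alpha+dc_\gamma$. So it defines a connection on this bundle, and $|e(\rho)|=|\int_\Sigma d\alpha|$. Here and below, Harnack's inequality justifies differentiation under the integral.

For fixed $z$, the map $\beta(\theta)=d_zF(z,\theta)=\int_0^\theta d_zu\,dm_z$ is a closed curve in the plane $T_z^*\tilde\Sigma$, of length $\int|\nabla u|\,dm_z$. We have
$$d\alpha=\int d_zu\wedge d_zF\,dm_z=\oint d\beta\wedge\beta.$$
Up to sign, this is twice the signed area enclosed by $\beta$. The isoperimetric inequality gives $2\pi|d\alpha|\le(\int|\nabla u|\,dm_z)^2$. By the Cauchy--Schwarz inequality and Theorem B(i),
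$$2\pi|e(\rho)|\le\area(\Sigma)\int|\nabla u|^2\,dm\le h^2\area(\Sigma).$$

Suppose that equality holds. Then $h>0$, and both inequalities in
$$\int|\nabla u|^2dm\le h\int|\nabla u|\,dm\le h\Big(\int|\nabla u|^2dm\Big)^{1/2}$$
are equalities. So for some $\theta$, the function $u(\cdot,\theta)$ satisfies $|\nabla u|=h$ on all of $\tilde\Sigma$. Since $e^u$ is harmonic, $\Delta u=-h^2$. The Hessian of $u$ has $\nabla u$ in its kernel, so its squared norm is $h^4$. With $K$ the curvature, Bochner's formula reads $0=h^4+Kh^2$. Thus $K=-h^2$, and the Gauss--Bonnet formula gives $|e(\rho)|=|\chi(\Sigma)|$.

Conversely, suppose that the curvature is constant and $|e(\rho)|=|\chi(\Sigma)|\ne0$. Then $\Sigma$ is neither a sphere nor a torus, so the curvature is $-v^2$. Hence $2\pi|e(\rho)|=v^2\area(\Sigma)$, and both inequalities of the theorem are equalities. $\hfill\square$

\end{document}
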